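\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Sensitivity Theorem for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let the elements of a matroid carry weight vectors from $\{-\Delta,\dots,\Delta\}^m$. Eisenbrand, Rohwedder, and W\k{e}grzycki proved that if two bases have weights at $\ell_1$-distance $\mu$, then the weight of the first is attained by a basis within distance $(2m\Delta)^{12m}\mu$ of the second. This theorem underlies their proximity bound and their FPT algorithms for exact matroid problems. We give a short elementary proof, with a slightly better bound. It uses the augmentation axiom, fundamental circuits, the pigeonhole principle, and one application of Cramer's rule. In particular, it does not use matroid intersection.
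\end{abstract}

\section{Introduction}

A lightest basis of a matroid can be found greedily. Asking for a basis of prescribed weight is a different matter, since this question contains Subset Sum. Its study goes back to Papadimitriou and Yannakakis~\cite{PY}. Pseudopolynomial algorithms were given by Barahona and Pulleyblank~\cite{BP} for spanning trees and, using randomization, by Camerini, Galbiati, and Maffioli~\cite{CGM} for linear matroids. Doron-Arad, Kulik, and Shachnai~\cite{DKS} ruled out such algorithms for matroids given by an independence oracle.

Eisenbrand, Rohwedder, and W\k{e}grzycki~\cite{ERW} showed that for weights in $\{-\Delta,\dots,\Delta\}^m$ the problem is nevertheless fixed-parameter tractable (FPT) in $\Delta$ and $m$, for every matroid. Their main result is a \emph{sensitivity} theorem: if the target weight is attainable and a basis nearly attains it, then a few exchanges turn this basis into an exact one. From it they deduce \emph{proximity}: every vertex of the linear relaxation is close to an exact basis, if there is one. Both statements are matroid counterparts of bounds for integer programs due to Cook, Gerards, Schrijver, and Tardos~\cite{CGST} and to Eisenbrand and Weismantel~\cite{EW}.

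A parallel line of work, started by Liu and Xu~\cite{LX} and continued in~\cite{HIMOS,GMOSY}, takes the weights from an abelian group. Liu, Oki, and Xu~\cite{LOX} recently settled its central conjecture using the Kemperman--Scherk theorem. They show that if some basis has its weight outside a finite set $F$, then such a basis is at most $|F|$ exchanges away from any given basis. This covers exact targets in finite groups. An exact target in $\mathbb Z^m$, however, forbids infinitely many weights, and we know of no proof of the sensitivity theorem other than the original one. That proof combines a structural result on weighted matroids with the geometry of cones and the integrality of the matroid intersection polytope. This suggests the following question.
\begin{quote}
Can the sensitivity theorem be proved directly, by exchanging one pair of elements at a time?
\end{quote}
We show that it can, in about a page.

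\subsection{Our contribution}

Throughout, $m$ and $\Delta$ are positive integers and $M=(E,\I)$ is a matroid on $n$ elements with weights $W\colon E\to\{-\Delta,\dots,\Delta\}^m$. We write $W(S)=\sum_{e\in S}W(e)$, use $\oplus$ for the symmetric difference, and put
\[
  L=(4m\Delta)^m .
\]
Our contribution is a new proof of the following theorem, which appears in~\cite{ERW} with the bound $(2m\Delta)^{12m}\mu$.

\begin{theorem}[Sensitivity]\label{thm:sens}
Let $A$ and $B$ be bases of $M$ and put $\mu=\|W(B)-W(A)\|_1$. Some basis $A'$ of weight $W(A)$ satisfies
\[
  |A'\oplus B|\le \min\bigl\{(2m\Delta)^{10m}\mu,\; 2L\mu+2L^4\bigr\}.
\]
\end{theorem}

\noindent
The other two main theorems of~\cite{ERW} follow by the reductions given there, which we repeat for completeness. Let $\chi(S)\in\{0,1\}^E$ be the incidence vector of a set $S$, and let $P_B(M)$ be the convex hull of the incidence vectors of bases. We also regard $W$ as the matrix with columns $W(e)$.

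\begin{theorem}[Proximity]\label{thm:prox}
Suppose that $M$ has a basis of weight $\beta$. For every vertex $x^*$ of $\{x\in P_B(M): Wx=\beta\}$, some basis $A'$ of weight $\beta$ satisfies
\[
  \|\chi(A')-x^*\|_1\le (2m\Delta)^{11m}.
\]
\end{theorem}

\begin{theorem}\label{thm:alg}
Given $\beta\in\mathbb Z^m$ and an independence oracle for $M$, one can find a basis of weight $\beta$, or decide that there is none, in time $(2\Delta)^{O(\Delta)^m}n^{O(1)}$. If a representation of $M$ over a finite field or over $\mathbb Q$ is given, randomized time $(2m\Delta)^{O(m^2)}n^{O(1)}$ suffices.
\end{theorem}

The whole proof of Theorem~\ref{thm:sens} is in Section~\ref{sec:sens}. It can be read directly after Section~\ref{sec:prelim}.

\subsection{Techniques}

We keep two ideas from~\cite{ERW}. The first is to move $A$ towards $B$ without changing its weight. The second is to do so by cancelling exchanges between large \emph{unicolor} sets, that is, sets whose elements all have the same weight. Such exchanges have to be found and then combined, and we replace both steps.

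To find the exchanges, the proof in~\cite{ERW} sorts the elements by a linear functional and extracts a large exchange that is monotone for it. It repeats this for a sequence of functionals. Each is a separating hyperplane, with bounded coefficients, for the cone of the weight changes found so far, and the process stops when the cone is no longer pointed. We need no functionals. A direct induction pairs up $A\setminus B$ with $B\setminus A$ so that all but $L^3$ pairs have the weight difference of some large unicolor exchange (Lemma~\ref{lem:pair}). We call such differences \emph{robust}. The differences of all pairs add up to $W(B)-W(A)$, so if there are many pairs, averaging gives a short list of robust vectors with sum zero (Lemma~\ref{lem:zero}).

To combine the exchanges, the proof in~\cite{ERW} shrinks them to suitable sizes, averages them into a fractional point, and rounds this point in a matroid intersection polytope. We observe that they can be carried out greedily, one pair at a time (Lemma~\ref{lem:combine}). The reason is easy to see for a linear matroid. If $B$ is written in the coordinates of $A$, a large unicolor exchange is a submatrix of large rank, and a pivot lowers this rank by at most one.

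The pairing is modelled on the usual proof of symmetric exchange and on Brualdi's bijection between two bases~\cite{Bru}. A similar pairing can be obtained from the partition exchange theorem of Greene and Magnanti~\cite{GM}. We use none of these results. The averaging step is a form of the standard determinant argument of Cook et al.~\cite{CGST}.

\section{Preliminaries}\label{sec:prelim}

We abbreviate $S\cup\{e\}$ to $S+e$ and $S\setminus\{e\}$ to $S-e$. The family $\I$ of \emph{independent sets} of a matroid obeys three axioms.
\begin{enumerate}[(M1)]
\item The empty set is independent.
\item Subsets of independent sets are independent.
\item For $I,J\in\I$ with $|I|<|J|$, some $e\in J\setminus I$ has $I+e\in\I$.
\end{enumerate}
\emph{Bases} are maximal independent sets, and they all have the same size. Hence $|A\oplus B|=2|A\setminus B|$ for bases $A$ and $B$. The largest size of an independent subset of $S$ is $\rank(S)$, and $S$ \emph{spans} $e$ if $\rank(S+e)=\rank(S)$. We use two textbook consequences of the axioms, see~\cite[Chapter~1]{Oxley}.
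\begin{enumerate}[(F1)]
\item If $S$ spans every element of some basis, then every independent subset of $S$ extends to a basis contained in $S$.
\item If $B$ is a basis and $a\notin B$, then $a$ is spanned by the set $\{b\in B: B-b+a\text{ is a basis}\}$, and so by each of its supersets. Indeed, this set together with $a$ is the unique circuit in $B+a$.
\end{enumerate}
There are at most $(2\Delta+1)^m\le L$ different weight vectors. By the pigeonhole principle, every set of at least $Lt$ elements therefore has a unicolor subset of size $t$.

\section{FPT algorithms}

We derive Theorem~\ref{thm:alg} from Theorem~\ref{thm:prox}, following~\cite{ERW}. Put $\Gamma=(2m\Delta)^{11m}$. In polynomial time, the ellipsoid method~\cite{GLS} finds a vertex $x^*$ of $\{x\in P_B(M):Wx=\beta\}$ or shows that this polytope is empty. If there is a basis of weight $\beta$, fix one, $A'$, with $\|\chi(A')-x^*\|_1\le\Gamma$.

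Let $E_\alpha$ be the set of elements of weight $\alpha$. The number $\ell_\alpha=|A'\cap E_\alpha|$ is within $\Gamma$ of $\sum_{e\in E_\alpha}x^*_e$. This leaves at most
\[
  (2\Gamma+1)^{(2\Delta+1)^m}=(2\Delta)^{O(\Delta)^m}
\]
candidates for the nonnegative integer vector $\ell$. We go through those with $\sum_\alpha\ell_\alpha=\rank(E)$ and $\sum_\alpha\ell_\alpha\alpha=\beta$. For each, we look for a basis with exactly $\ell_\alpha$ elements in every $E_\alpha$. This is an intersection problem for $M$ and a partition matroid, and it is solvable in polynomial time~\cite{Edm}. Every basis found has weight $\beta$, and the candidate belonging to $A'$ succeeds.

\subsection{Linear matroids}

For a represented matroid with scalar integer weights, the randomized algorithm of~\cite{CGM} finds a basis of given weight, if one exists, in time polynomial in the input size and the largest absolute weight. We reduce to this case. Let $S=\{e:x^*_e\ge 1/2\}$, so that $|A'\oplus S|\le2\Gamma$. With $K=4\Gamma\Delta+1$, define
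\[
  w(e)=\chi(E\setminus S)_e+(n+1)\sum_{j=1}^m K^{j-1}W(e)_j .
\]
These weights are bounded by $n(2m\Delta)^{O(m^2)}$ in absolute value. For $t=0,\dots,n$, we ask for a basis $C$ with $w(C)=t+(n+1)\sum_jK^{j-1}\beta_j$ and test whether $W(C)=\beta$.

For $t=|A'\setminus S|$ such a basis exists, namely $A'$, and every such basis $C$ passes the test. Indeed, reduction modulo $n+1$ gives $|C\setminus S|=t$. Hence $|C\oplus S|=|A'\oplus S|$ and $|C\oplus A'|\le4\Gamma$. The integer vector $u=W(C)-\beta$ thus satisfies $\|u\|_\infty<K$ and $\sum_jK^{j-1}u_j=0$. Its first nonzero entry would be divisible by $K$, so $u=0$. This proves Theorem~\ref{thm:alg}.

\section{From sensitivity to proximity}

The passage from Theorem~\ref{thm:sens} to Theorem~\ref{thm:prox} is also taken from~\cite{ERW}. It uses the fact that every edge of $P_B(M)$ is parallel to a difference of two unit vectors~\cite[Theorem~40.6]{Sch}.

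\begin{lemma}\label{lem:round}
If $x$ lies in a $d$-dimensional face $F$ of $P_B(M)$, then $\|\chi(B)-x\|_1\le d$ for some basis $B$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $x$ is the incidence vector of a basis. Otherwise, take the line through $x$ parallel to an edge of $F$. It meets $F$ in a segment, possibly a single point, whose ends lie in proper faces of $F$. Only two coordinates vary along the line and $F\subseteq[0,1]^E$, so the segment has $\ell_1$-length at most $2$. One of its ends is therefore within distance $1$ of $x$, and we apply the induction hypothesis to that end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prox}]
The smallest face of $P_B(M)$ containing $x^*$ has dimension at most $m$. Otherwise we could move $x^*$ within this face in both directions along a nonzero vector in the kernel of $W$, and $x^*$ would not be a vertex. Lemma~\ref{lem:round} gives a basis $B$ with $\|\chi(B)-x^*\|_1\le m$. The columns of $W$ have $\ell_1$-norm at most $m\Delta$, so $\|W(B)-\beta\|_1\le m^2\Delta$. By Theorem~\ref{thm:sens}, some basis $A'$ of weight $\beta$ satisfies
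\[
  \|\chi(A')-x^*\|_1\le(2m\Delta)^{10m}m^2\Delta+m\le(2m\Delta)^{11m},
\]
where the last step uses $2m^2\Delta\le(2m\Delta)^m$.
\end{proof}

\section{Sensitivity}\label{sec:sens}

Theorem~\ref{thm:sens} follows from the next statement, which says that a basis far from $B$ can be brought closer without changing its weight.

\begin{theorem}\label{thm:closer}
Let $A$ and $B$ be bases and put $\mu=\|W(B)-W(A)\|_1$. If $|A\setminus B|>L(\mu+L^3)$, then some basis $C$ has $W(C)=W(A)$ and $|C\setminus B|<|A\setminus B|$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
If $\mu=0$, take $A'=B$. Otherwise $\mu\ge1$. Let $A'$ minimize $|A'\setminus B|$ among the bases of weight $W(A)$. Theorem~\ref{thm:closer}, applied to $A'$ and $B$, gives
\[
  |A'\oplus B|\le 2L\mu+2L^4\le L^5\mu\le(2m\Delta)^{10m}\mu ,
\]
since $4\le L\le(2m\Delta)^{2m}$.
\end{proof}

\subsection{Robust vectors}

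Let $A$ and $B$ be bases. A vector $v\in\mathbb Z^m$ is \emph{robust} for $(A,B)$ if there are unicolor sets $X\subseteq A\setminus B$ and $Y\subseteq B\setminus A$ with
\[
  |Y|=L,\qquad (A\setminus X)\cup Y\in\I,\qquad v=W(y)-W(x)\quad\text{for } x\in X,\ y\in Y .
\]
We say that $X$ and $Y$ \emph{witness} $v$. Note that $X$ is nonempty, because $A$ is a basis. The first lemma shows that any $L$ robust vectors can be realized one after another.

\begin{lemma}[Combining]\label{lem:combine}
Let $v_1,\dots,v_t$ be robust for $(A,B)$, where $t\le L$ and repetitions are allowed. Then there is a basis $C$ with
\[
  W(C)=W(A)+v_1+\dots+v_t,\qquad |C\setminus A|=t,\qquad |C\setminus B|=|A\setminus B|-t .
\]
\end{lemma}

\begin{proof}
We use induction on $t$, starting with $C=A$ for $t=0$. Let $C$ be the basis obtained for $v_1,\dots,v_{t-1}$, and let $X$ and $Y$ witness $v_t$. Put $R=(A\cap C)\setminus X$. The sets
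\[
  C\setminus X=R\cup(C\setminus A)\qquad\text{and}\qquad R\cup Y\subseteq(A\setminus X)\cup Y
\]
are independent. The second is larger, since $|Y|=L>t-1=|C\setminus A|$. By (M3), some $y\in Y\setminus C$ makes $(C\setminus X)+y$ independent. By (F1), this set extends to a basis inside $C+y$, which must be $C-x+y$ for some $x\in X\cap C$. This basis has weight $W(C)+v_t$. The two cardinality conditions hold for it because $x\in A\setminus B$ and $y\in B\setminus A$.
\end{proof}

The second lemma shows that robust vectors account for nearly all of the difference between $A$ and $B$.

\begin{lemma}[Pairing]\label{lem:pair}
Let $A$ and $B$ be bases with $|A\setminus B|=k$. One can number the elements of $A\setminus B$ as $a_1,\dots,a_k$ and those of $B\setminus A$ as $b_1,\dots,b_k$ so that $W(b_i)-W(a_i)$ is robust for $(A,B)$ for all but at most $L^3$ indices $i$.
\end{lemma}

\begin{proof}
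We use induction on $k$. If $k\le L^3$, any numbering works. Otherwise, choose a unicolor set $X\subseteq A\setminus B$ of size $L^2$, and let
\[
  Z=\{b\in B: B-b+a\text{ is a basis for some }a\in X\}.
\]
By (F2), the set $(A\setminus X)\cup Z$ spans every element of $X$, and hence every element of $A$. By (F1), we can extend $A\setminus X$ to a basis by adding $L^2$ elements of $Z$. These elements lie in $B\setminus A$, since $X\cap B=\emptyset$. Choose a unicolor set $Y$ of $L$ of them.

Pick any $b_k\in Y$. As $b_k\in Z$, there is an $a_k\in X$ for which $B'=B-b_k+a_k$ is a basis. The sets $X$ and $Y$ witness that $W(b_k)-W(a_k)$ is robust for $(A,B)$. Moreover,
\[
  A\setminus B'=(A\setminus B)-a_k\qquad\text{and}\qquad B'\setminus A=(B\setminus A)-b_k ,
\]
so every vector that is robust for $(A,B')$ is robust for $(A,B)$. The induction hypothesis for $A$ and $B'$ numbers the remaining elements.
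\end{proof}

The rest of the argument concerns only integer vectors.

\subsection{One constraint}

For $m=1$ a look at signs finishes the proof and gives a better threshold. The general case does not depend on this subsection.

\begin{proposition}
For $m=1$, the conclusion of Theorem~\ref{thm:closer} holds as soon as $|A\setminus B|>\mu+(2\Delta+1)L^3$.
\end{proposition}

\begin{proof}
More than $\mu+2\Delta L^3$ of the differences in Lemma~\ref{lem:pair} are robust, and the sum of the robust ones has absolute value at most $\mu+2\Delta L^3$. So they are neither all positive nor all negative. If $0$ is robust, apply Lemma~\ref{lem:combine} to it. Otherwise there are robust numbers $p$ and $-q$ with $1\le p,q\le2\Delta$. Since $p+q\le4\Delta=L$, we can apply Lemma~\ref{lem:combine} to $q$ copies of $p$ and $p$ copies of $-q$.
\end{proof}

This threshold is $\mu+O(\Delta^4)$. The corresponding one in~\cite{ERW} is $\mu+(2\Delta+1)^5$.

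\subsection{Several constraints}

For arbitrary $m\ge1$, we need a short zero sum that avoids a small set of exceptional vectors.

\begin{lemma}\label{lem:zero}
Let $v_1,\dots,v_p\in\{-2\Delta,\dots,2\Delta\}^m$ have sum zero, and let $H\subseteq\{1,\dots,p\}$ satisfy $p>L|H|$. Then some nonempty list of at most $L$ vectors $v_i$ with $i\notin H$, repetitions allowed, has sum zero.
\end{lemma}

\begin{proof}
The polytope
\[
  \Bigl\{z\in\mathbb R^p_{\ge0}:\ \sum_i z_iv_i=0,\ \sum_i z_i=1\Bigr\}
\]
contains $(1/p,\dots,1/p)$. Hence it has a vertex $z$ with $\sum_{i\in H}z_i\le|H|/p<1/L$. The nonzero entries of $z$ solve a nonsingular square subsystem of the $m+1$ equations. Let $D$ be the absolute value of its determinant. At most $m$ rows have entries as large as $2\Delta$ and any further row consists of ones, so
\[
  1\le D\le(m+1)!\,(2\Delta)^m\le(2m)^m(2\Delta)^m=L .
\]
By Cramer's rule, the numbers $Dz_i$ are nonnegative integers. They add up to $D$. Those with $i\in H$ add up to less than $D/L\le1$, so they vanish. Take $Dz_i$ copies of each $v_i$.
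\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closer}]
Let $k=|A\setminus B|$. Number the elements as in Lemma~\ref{lem:pair} and put $v_i=W(b_i)-W(a_i)$ for $i\le k$. These vectors add up to $W(B)-W(A)$. Append $\mu$ signed unit vectors $v_{k+1},\dots,v_{k+\mu}$ to make the total zero. Let $H$ be the set of indices $i$ for which $v_i$ is not robust. Then
\[
  L|H|\le L(\mu+L^3)<k\le k+\mu .
\]
Lemma~\ref{lem:zero} gives $t$ robust vectors with sum zero, where $1\le t\le L$. Lemma~\ref{lem:combine} turns them into a basis $C$ with $W(C)=W(A)$ and $|C\setminus B|=k-t<k$.
\end{proof}

\end{document}
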